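\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Hnp}{\mathcal{H}^{(r)}(n,p)}
\newcommand{\FnD}{\mathcal{F}^{(r)}(n,\Delta)}

\title{Spanning structures and universality in random Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Riordan, extended to hypergraphs by Parczyk and Person, finds a given spanning hypergraph $H$ of bounded degree in the binomial random hypergraph once $np^{\gamma(H)}\to\infty$. We prove a universal version for uniformly random Steiner systems. All but an $e^{-\Omega(n^2)}$ fraction of the systems $S(2,r,n)$ contain \emph{every} spanning hypergraph $H$ of bounded degree with $\gamma(H)\le(1-\eps)/(r-2)$, and the constant $1/(r-2)$ is best possible. This extends Kwan's theorem on perfect matchings in random Steiner triple systems to loose Hamilton cycles, bounded degree spanning hypertrees, many factors and expanders.

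The result follows from a theorem for Steiner systems $S(t,r,n)$ with arbitrary fixed $2\le t<r$, which also allows the deletion of a small fraction of the edges at each vertex.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about the spanning subhypergraphs of the binomial random $r$-uniform hypergraph $\Hnp$. Far less is known for uniformly random designs, whose edges are not independent and which admit few local modifications. In this paper we show that almost all Steiner systems are universal for spanning hypergraphs of bounded degree, up to the largest density that their number of edges permits.

Let $2\le t<r$. An $r$-uniform hypergraph, or $r$-graph, is a \emph{partial system} if every $t$-set of vertices lies in at most one edge. It is a \emph{Steiner system} $S(t,r,n)$ if its vertex set is $[n]$ and every $t$-set lies in exactly one edge. We call $n$ \emph{feasible} if $\binom{r-j}{t-j}$ divides $\binom{n-j}{t-j}$ for all $0\le j<t$. Keevash~\cite{KeeExist,KeeCount} proved that Steiner systems exist for all large feasible $n$ and estimated their number. Their edge density is $\Theta(n^{t-r})$, so it is natural to compare a random one with $\Hnp$ for $p=\Theta(n^{t-r})$. A hypergraph is \emph{linear} if any two edges share at most one vertex.

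\subsection{Single spanning structures}

For an $r$-graph $H$ put
\[
\gamma(H)=\max\left\{\frac{e(F)}{v(F)-2}\colon F\subseteq H,\ v(F)>r\right\}.
\]
Riordan~\cite{Riordan} for graphs, and Parczyk and Person~\cite{PP} for hypergraphs, showed under mild side conditions that $\Hnp$ asymptotically almost surely (a.a.s.) contains a given spanning $H$ of bounded degree if $np^{\gamma(H)}\to\infty$. At the density of $S(2,r,n)$ this asks for $\gamma(H)$ to be below $1/(r-2)$.

For random designs, Kwan~\cite{Kwan} proved that almost all Steiner triple systems of order divisible by three have a perfect matching. Ferber and Kwan~\cite{FK} showed that they can be almost decomposed into perfect matchings, and exact decompositions were obtained recently~\cite{Res1,Res2}. Gould and Kelly~\cite{GK} found Hamilton transversals in random Latin squares. Im, Kim, Lee and Methuku~\cite{IKLM} proved that every large Steiner triple system contains all almost spanning hypertrees. Each of these works treats one kind of structure, and we know of no earlier general embedding theorem for spanning hypergraphs in random Steiner systems.

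\subsection{Universality}

Let $\FnD$ be the family of $r$-graphs with $n$ vertices and maximum degree at most $\Delta$. Parczyk and Person~\cite{PP} proved that $\Hnp$ a.a.s.\ contains all members of $\FnD$ at once when $p\ge C(\ln n/n)^{1/\Delta}$. For graphs, Campos, Morris, Morris and Riordan~\cite{CMMR} recently established universality down to the $2$-density threshold, up to a factor $n^{\eps}$, using a container theorem of Campos and Cheng~\cite{CC}. Ortega~\cite{Ortega} extended this to the $1$-density threshold, and he reports a result of Han and Zhan in which $n^\eps$ is replaced by $O(\log n)$.

Our first result says that Riordan's condition gives universality in random Steiner systems.

\begin{theorem}\label{thm:riordan}
For all $r\ge3$, $\Delta\ge1$ and $\eps>0$ there is $c>0$ such that the following holds for all large feasible $n$. All but an $e^{-cn^2}$ fraction of the Steiner systems $S(2,r,n)$ contain every $H\in\FnD$ with $\gamma(H)\le(1-\eps)/(r-2)$.
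\end{theorem}

To state the general result, put
\[
\rho(F)=v(F)-(r-t)e(F).
\]
At density $n^{t-r}$ one expects about $n^{\rho(F)}$ copies of a fixed $F$. A single edge has $\rho=t$. We call a vertex $v$ of $H$ \emph{ordinary} if the edges containing $v$ pairwise meet only in $v$, and $\rho(F)>t$ for every $F\subseteq H$ with $v\in V(F)$ and $e(F)\ge2$. A partial system $H\in\FnD$ is \emph{$\eps$-admissible} if it has at least $\eps n$ ordinary vertices and
\begin{equation}\label{eq:adm}
\rho(F)\ge\max\{t,\eps v(F)\}\qquad\text{for all }F\subseteq H\text{ with }e(F)\ge1.
\end{equation}

\begin{theorem}\label{thm:main}
For all $2\le t<r$, $\Delta\ge1$ and $\eps>0$ there is $c>0$ such that, for all large feasible $n$, all but an $e^{-cn^t}$ fraction of the Steiner systems $S=S(t,r,n)$ have the following property. If $S'$ arises from $S$ by deleting a set of edges of maximum degree at most $cn^{t-1}$, then $S'$ contains every $\eps$-admissible $H\in\FnD$.
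\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we deduce Theorem~\ref{thm:riordan} and discuss some examples. For instance, almost all systems $S(r-1,r,n)$ contain every spanning linear $r$-graph of maximum degree at most $r-2$.

The density $1/(r-t)$ cannot be exceeded by any host with so few edges. The case $t=2$ of the next proposition, which is proved in Section~\ref{sec:lower}, shows that Theorem~\ref{thm:riordan} fails for every Steiner system if $1-\eps$ is replaced by $1+\eps$, even for linear $H$.

\begin{proposition}\label{prop:lower}
Let $2\le t<r$ and $\eps>0$, and let $n$ be large. No $r$-graph with $n$ vertices and at most $n^t$ edges contains all linear $H\in\mathcal F^{(r)}(n,2r)$ that satisfy $(r-t)e(F)\le(1+\eps)(v(F)-t)$ for every $F\subseteq H$ with $v(F)>r$.
\end{proposition}

\subsection{Notation}

Throughout we write
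\[
s=r-t,\qquad Q=\binom rt,\qquad N=\frac1Q\binom nt,\qquad D=\binom{n-t}{r-t}.
\]
A Steiner system has $N$ edges, and $\binom nr=ND$. For $0\le j<t$, each $j$-set lies in $d_j=\binom{n-j}{t-j}/\binom{r-j}{t-j}$ of its edges, and $(n/r)^{t-j}\le d_j\le n^{t-j}$.

We denote by $F[B]$ the subhypergraph of $F$ induced by $V(F)\cap B$, and by $\deg_F(T)$ the number of edges of $F$ containing the set $T$. Two vertices are adjacent if they lie in a common edge; distances and components refer to this relation, and $N[v]$ consists of $v$ and its neighbours. In a member of $\FnD$, a ball of radius $\ell$ has at most $(r\Delta)^\ell$ vertices. The function $\rho$ takes integer values and satisfies
\[
\rho(F\cup F')+\rho(F\cap F')=\rho(F)+\rho(F').
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}

Following Kwan~\cite{Kwan}, we compare a random Steiner system with the random greedy process. This costs a factor $e^{o(n^t)}$, so we need failure probabilities of the form $e^{-\Omega(n^t)}$.

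The plan of the embedding is that of Campos, Morris, Morris and Riordan~\cite{CMMR}. If $H$ is missing, then the container theorem provides a small family of obstructions. The vertices lying in many obstructions are covered by bounded pieces of $H$, using edges from a first round, and the local lemma places the remaining vertices.

Two points need a different treatment here. First, the comparison says nothing about the structure of the edges at a single vertex. We therefore find the bounded pieces for \emph{every} possible set of such edges, and this is where ordinary vertices are used. Second, $H$ may contain configurations with $\rho=t$, such as the Pasch configuration in a triple system. These are no more frequent than edges, so they leave no room for the logarithmic losses in the container theorem. We deal with this by applying the theorem to a ground set whose elements are whole configurations.

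Decreasing $\eps$ only strengthens Theorem~\ref{thm:main}, so let $\eps\le1/r$. From now on we say \emph{admissible} for $\eps$-admissible. Put
\[
k=\lfloor t/\eps\rfloor,\qquad b=\lceil(r\Delta)^2/\eps\rceil,\qquad L=\lceil2b/\eps\rceil,\qquad\lambda=(\ln n)^5,
\]
and choose positive constants
\[
1/L\gg\eta\gg\alpha\gg\zeta\gg\beta\gg c,
\]
each sufficiently small in terms of those before it. The constants hidden in $O(\cdot)$ depend only on $r$, $\Delta$ and $\eps$, and $n$ is large and feasible.

\subsection{The random greedy process}

An $r$-set is \emph{available} for a partial system if it shares fewer than $t$ vertices with each of its edges. The \emph{greedy process} repeatedly adds a uniformly random available $r$-set, until none is left. Unless stated otherwise, it starts from the empty hypergraph on $[n]$. A step makes at most $QD$ sets unavailable, so there are at least $N/Q$ steps. Let $G$ consist of the first $m=\lfloor\alpha N\rfloor$ edges. We call $G$ \emph{balanced} if
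\[
\alpha d_j/2\le\deg_G(T)\le2\alpha d_j\qquad\text{for all }T\subseteq[n]\text{ with }|T|=j<t.
\]

\begin{theorem}[Keevash~\cite{KeeCount}]\label{thm:count}
For feasible $n\to\infty$, the number of Steiner systems $S(t,r,n)$ is $\big((1+o(1))De^{1-Q}\big)^N$.
\end{theorem}

The next lemma is a pointwise form of Kwan's comparison. The calculation is the one behind the upper bound of Linial and Luria~\cite{LL} on the number of Steiner triple systems.

\begin{lemma}\label{lem:transfer}
Let $\mathcal S$ be the set of all Steiner systems $S(t,r,n)$. Uniformly over $S\in\mathcal S$, the probability that the greedy process ends with $S$ and that $G$ is balanced is at least $e^{-o(n^t)}/|\mathcal S|$.
\end{lemma}

\begin{proof}
Order the edges of $S$ uniformly at random, and let $a_i$ be the number of $r$-sets available for the first $i$ edges. Let $\mathcal B$ be the event that the first $m$ edges are balanced. Chernoff's inequality for the hypergeometric distribution gives $\PP(\mathcal B)=1-o(1)$. By Jensen's inequality, the probability in the lemma is
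\[
N!\,\PP(\mathcal B)\,\EE\Big[\prod_{i<N}a_i^{-1}\,\Big|\,\mathcal B\Big]\ge N!\,\PP(\mathcal B)\prod_{i<N}\EE[a_i\mid\mathcal B]^{-1}.
\]
Only $O(n^{r-1})$ of the $r$-sets meet an edge of $S$ in more than $t$ vertices. For any other $r$-set, the $Q$ subsets of size $t$ lie in distinct edges of $S$. Hence
\[
\EE[a_i\mid\mathcal B]\le\frac{\EE a_i}{\PP(\mathcal B)}\le(1+o(1))ND\big((1-i/N)^Q+O(1/n)\big).
\]
Since $\int_0^1\ln(y^Q)\,dy=-Q$, the product of these bounds is at most $((1+o(1))NDe^{-Q})^N$. The lemma follows from $N!\ge(N/e)^N$ and Theorem~\ref{thm:count}.
\end{proof}

We will use the following lemma twice. As in~\cite{Kwan}, its proof passes to the isolated edges of a binomial hypergraph and uses Bollob\'as's device~\cite{Bol} of counting edge-disjoint copies.

\begin{lemma}\label{lem:bite}
For every $M\ge1$ there is $\xi=\xi(M,\alpha,b,r)>0$ with the following property. Let $G_0$ be a partial system on $[n]$. Let $\bX$ be a random partial system consisting of at least one and at most $b$ sets that are available for $G_0$, and suppose that
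\begin{equation}\label{eq:spread}
\PP(K\subseteq\bX)\le Mn^{-t-s|K|}\qquad\text{for every nonempty set $K$ of $r$-sets.}
\end{equation}
Run the greedy process from $G_0$ for $m$ steps, or until it stops. With probability at least $1-e^{-\xi n^t}$, the added edges contain at least $\xi n^t$ pairwise edge-disjoint members of the support of $\bX$.
\end{lemma}

\begin{proof}
We generate the process by giving the available sets independent uniform arrival times in $[0,1]$ and adding each set that is still available on arrival. Put $a=\min\{\alpha/(4r^t),1/(2bQ)\}$ and $p=an^{-s}$. Let $R$ consist of the sets that arrive by time $p$, and let $R^*$ consist of those members of $R$ which share fewer than $t$ vertices with every other member. With probability at least $1-e^{-an^t/3}$ we have $|R|\le2an^t\le m$, and then all of $R^*$ is added within $m$ steps.

Let $\nu$ be the largest number of pairwise edge-disjoint members of the support of $\bX$ in $R^*$. For $X$ in the support put $f(X)=\PP(\bX=X)p^{-|X|}$, and define
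\[
\Sigma_1=\sum_{X\subseteq R^*}f(X),\qquad \Sigma_2=\sum_{\substack{X,X'\subseteq R\\X\cap X'\ne\emptyset}}f(X)f(X').
\]
The Motzkin--Straus theorem~\cite{MS}, applied to the intersection graph of the sets $X\subseteq R^*$, gives $\Sigma_1^2\le\nu \Sigma_2$. Thus $\EE\nu\ge(\EE \Sigma_1)^2/\EE \Sigma_2$ by the Cauchy--Schwarz inequality. Since each $X$ is a partial system, $\EE \Sigma_1\ge(1-p)^{bQD}\ge1/2$. By~\eqref{eq:spread},
\[
\EE \Sigma_2\le\max_X\sum_{\emptyset\ne K\subseteq X}\PP(K\subseteq\bX)p^{-|K|}\le(2/a)^bMn^{-t}.
\]
So $\EE\nu\ge2\xi_0n^t$, where $\xi_0=(a/2)^b/(8M)$.

Adding a set to $R$ removes at most $Q$ sets from $R^*$ and adds at most one, so it changes $\nu$ by at most $Q$. Freedman's inequality~\cite{Freedman}, applied to the martingale that exposes $R$ one set at a time, yields
\[
\PP(\nu\le\EE\nu-x)\le\exp\left(-\frac{x^2}{2Q^2an^t+2Qx}\right).
\]
It remains to take $x=\xi_0n^t$.
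\end{proof}

\subsection{Bricks, gadgets and tiles}

Let $H$ be admissible. A subhypergraph $F$ is \emph{tight} if $e(F)\ge1$ and $\rho(F)=t$, and a \emph{brick} is a maximal tight subhypergraph. By~\eqref{eq:adm}, a tight subhypergraph is connected and has at most $k$ vertices. Single edges are tight. If two tight subhypergraphs share an edge, then their union has $\rho\le2t-t$ and is tight again. Therefore the bricks partition $E(H)$, and by maximality
\begin{equation}\label{eq:bricks}
\text{every union of two or more bricks has }\rho\ge t+1.
\end{equation}

For an ordinary vertex $v$, consider the sets $B\subseteq V(H)$ that contain the ball of radius $2$ around $v$. Among those which minimise $\rho(H[B])$ fix a largest one, and call it the \emph{gadget} at $v$.

\begin{lemma}\label{lem:gadget}
Let $B$ be the gadget at $v$.
\begin{enumerate}
\item $H[B]$ is connected and has at most $b$ vertices and at most $b$ edges.
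\item If $F\subseteq H$ and $V(F)\not\subseteq B$, then $\rho(F)\ge\rho(F[B])+1$.
\item A brick that is not contained in $B$ has at most $t-1$ vertices in $B$ and none in $N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eps|B|\le\rho(H[B])\le(r\Delta)^2$, so $e(H[B])\le|B|\le b$. The ball induces a connected hypergraph, and removing a component of $H[B]$ that avoids it would decrease $\rho$. This proves~(1). By the choice of $B$,
\[
\rho(F)-\rho(F[B])=\rho(H[B]\cup F)-\rho(H[B])\ge\rho(H[B\cup V(F)])-\rho(H[B])\ge1,
\]
which is~(2). For a brick $F$ as in~(3) we get $\rho(F[B])\le t-1$. By~\eqref{eq:adm}, $F[B]$ has no edges, so it has at most $t-1$ vertices. None of them is in $N[v]$, because $F$ has no isolated vertices and every edge that meets $N[v]$ lies in $B$.
\end{proof}

A \emph{tile} is a partial system $P$ with $V(P)\subseteq[n]$, $v(P)\le k$, $e(P)\ge1$ and $\rho(P)=t$, all of whose subhypergraphs with an edge have $\rho\ge t$. Every copy of a brick in $[n]$ is a tile. Let $\Omega$ be the set of all tiles, and give a tile the weight
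\[
\pi(P)=n^{-se(P)}=n^{t-v(P)}.
\]
For $A,\cZ\subseteq\Omega$ and $T\subseteq[n]$ we write
\[
\pi(A)=\prod_{P\in A}\pi(P),\qquad\|\cZ\|=\sum_{P\in\cZ}\pi(P),\qquad\cZ(T)=\{P\in\cZ\colon T\subseteq V(P)\}.
\]

We need the following container theorem, which builds on work of Campos and Samotij~\cite{CS}.

\begin{theorem}[Campos and Cheng~{\cite[Theorem~1.1]{CC}}]\label{thm:CC}
Let $\cH$ be a family of nonempty subsets of a finite set $V$, and let $0<q<\delta<1/2$. There is a map $g\colon 2^V\to2^V$ with the following property. For every $I\subseteq V$ containing no member of $\cH$ there is $J\subseteq I$ such that
\[
|J|\le2^8(\log|V|)^2q|V|/\delta,\qquad I\subseteq g(J),
\]
and there is a family $\cC$ of nonempty sets with $\sum_{A\in\cC}q^{|A|}\le\delta q|V|$ such that every member of $\cH$ inside $g(J)$ contains a member of $\cC$.
\end{theorem}

Tiles have different weights, so we derive a weighted version.

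\begin{lemma}\label{lem:containers}
Let $\cH$ be a family of nonempty subsets of $\Omega$. There is a list of $\exp(O(n^t/\ln n))$ pairs $(\cZ,\cA)$, where $\cZ\subseteq\Omega$ and $\cA$ is a family of nonempty subsets of $\Omega$, such that
\begin{enumerate}
\item for each pair, every member of $\cH$ meets $\cZ$ or contains a member of $\cA$;
\item for each pair, $\sum_{A\in\cA}\lambda^{-|A|}\pi(A)=O(n^t/(\lambda\ln n))$;
\item every $I\subseteq\Omega$ containing no member of $\cH$ is disjoint from $\cZ$ for some pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ consist of $n^{k-v(P)}$ clones of each tile $P$, so that $|V|=O(n^k)$. Let $\cH^*$ consist of all sets obtained from a member of $\cH$ by choosing one clone of each of its tiles. Apply Theorem~\ref{thm:CC} to $\cH^*$ with $q=n^{t-k}/\lambda$ and $\delta=1/\ln n$. The sets $J$ have size $O(n^t/\ln^2n)$, so at most $\exp(O(n^t/\ln n))$ of them occur.

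For each $J$ that occurs, fix the family $\cC$. Choose a clone $\sigma(P)$ of every tile $P$, uniformly and independently, and put
\[
\cZ=\{P\in\Omega\colon\sigma(P)\notin g(J)\},\qquad\cA=\{A\subseteq\Omega\colon\sigma(A)\in\cC\}.
\]
Then~(1) holds. A given clone of $P$ is chosen with probability $n^{v(P)-k}=q\lambda/\pi(P)$. So the sum in~(2) has expectation at most $\sum_{A\in\cC}q^{|A|}\le\delta q|V|$, and we fix a choice of $\sigma$ that satisfies~(2). Finally, let $I$ be as in~(3). The set of all clones of its tiles contains no member of $\cH^*$ and hence lies in some $g(J)$. The corresponding $\cZ$ is disjoint from $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The following definition records what we need from the first $m$ steps.

\begin{definition}\label{def:good}
A family $\cT$ of subsets of $[n]$, each of size between $1$ and $t$, is \emph{thin} if it has at most $\zeta n^j$ members of size $j$ for each $j<t$, and at most $n^{t-1/2}$ members of size $t$.

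An $r$-graph $G'$ on $[n]$ is \emph{good} if, for every admissible $H$, every ordinary vertex $v$ with gadget $B$, every $x\in[n]$ and every thin $\cT$, there is an embedding $\psi$ of $H[B]$ into $G'$ such that
\begin{enumerate}
\item $\psi(v)=x$, and $\{\psi(u)\}\notin\cT$ for all $u\in B\setminus\{v\}$;
\item $\psi(B\setminus N[v])$ contains no member of $\cT$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
With probability at least $1-e^{-3cn^t}$ the following holds. If $G$ is balanced and $G'$ arises from $G$ by deleting a set of edges of maximum degree at most $cn^{t-1}$, then $G'$ is good.
\end{lemma}

Given $G'$, $H$ and a bijection $\phi\colon V(H)\to[n]$, the \emph{remainder} of $\phi$ is the set of tiles $\phi(F)$, where $F$ is a brick of $H$ with $\phi(F)\not\subseteq G'$.

\begin{lemma}\label{lem:embed}
Let $G'$ be good and let $H$ be admissible. Let $\cZ_0,\cZ_1\subseteq\Omega$, and let $\cA$ be a family of subsets of $\Omega$ of size at least two. Suppose that
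\[
\|\cZ_0(T)\|\le\eta n^{t-|T|}\ \text{ whenever }0\le|T|<t,\qquad\|\cZ_1\|\le2\beta n^t,\qquad\sum_{A\in\cA}\lambda^{-|A|}\pi(A)\le n^t.
\]
Then there is a bijection whose remainder is disjoint from $\cZ_0\cup\cZ_1$ and contains no member of $\cA$.
\end{lemma}

We first deduce the theorem and then prove these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the greedy process and condition on $G$. Let $\cZ_0$ be the set of tiles that share at least $t$ vertices with some edge of $G$. All edges of the other tiles are available for $G$.

Consider every $G'\subseteq G$ obtained by deleting at most $cn^t$ edges, and every admissible $H$ that does not embed into $G'$. All remainders are then nonempty, and we apply Lemma~\ref{lem:containers} to the family of remainders. There are at most $(e/c)^{cn^t}$ choices of $G'$ and $e^{O(n\ln n)}$ choices of $H$. Altogether we obtain at most $(3/c)^{cn^t}$ pairs $(\cZ,\cA)$, which depend only on $G$.

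Suppose that for one of these pairs the set $\cY=\cZ\setminus\cZ_0$ satisfies $\|\cY\|\ge\beta n^t$. Let $\bX$ be the edge set of a tile from $\cY$ chosen with probability proportional to $\pi$. If a nonempty edge set $K$ lies in a tile, then it covers $v(K)\ge t+s|K|$ vertices, and the tiles containing it have total weight $O(n^{t-v(K)})$. So~\eqref{eq:spread} holds with $M=O(1/\beta)$. We apply Lemma~\ref{lem:bite} with $G_0=G$ and take a union bound. As $c\ll\beta$, with probability at least $1-e^{-3cn^t}$ we have:
\begin{itemize}
\item[$(*)$] for each pair with $\|\cZ\setminus\cZ_0\|\ge\beta n^t$, the final hypergraph contains more than $cn^t$ edge-disjoint tiles from $\cZ$.
\end{itemize}

Now suppose that the process ends with a Steiner system $S$, that $G$ is balanced, and that $(*)$ and the conclusion of Lemma~\ref{lem:good} hold. We claim that $S$ has the property in the theorem. If not, let $S'$ and $H$ be a counterexample. Then $G'=G\cap S'$ is good. The set of tiles contained in $S'$ contains no remainder, so it is disjoint from $\cZ$ for one of the pairs $(\cZ,\cA)$ belonging to $G'$ and $H$. At most $cn^t$ edges of $S$ were deleted, and hence $(*)$ gives $\|\cZ\setminus\cZ_0\|<\beta n^t$. Put
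\[
\cZ_1=(\cZ\setminus\cZ_0)\cup\{P\colon\{P\}\in\cA\}.
\]
By Lemma~\ref{lem:containers}(2), $\|\cZ_1\|\le2\beta n^t$.

Let $|T|=j<t$. The vertex set of a tile in $\cZ_0(T)$ contains a $t$-set covered by $G$, which meets $T$ in some $i\le j$ vertices. As $G$ is balanced, there are $O(\alpha n^{t-i})$ such $t$-sets. Thus $\cZ_0(T)$ has $O(\alpha n^{v-j})$ tiles with $v$ vertices, and $\|\cZ_0(T)\|=O(\alpha n^{t-j})\le\eta n^{t-j}$. We may therefore apply Lemma~\ref{lem:embed} to $\cZ_0$, $\cZ_1$ and the members of $\cA$ of size at least two. The resulting remainder contradicts Lemma~\ref{lem:containers}(1), and the claim follows.

Consequently, the probability that $G$ is balanced and the process ends with a Steiner system lacking the property is at most $2e^{-3cn^t}$. By Lemma~\ref{lem:transfer}, such systems form a fraction at most $2e^{-3cn^t+o(n^t)}\le e^{-cn^t}$ of all Steiner systems.
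\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix the isomorphism type of $H[B]$ rooted at $v$, a vertex $x$ and a thin family $\cT$. Fix also a partial system $\Lambda$ with at least $\alpha^2n^{t-1}$ edges, all of which contain $x$. Since $\Lambda$ has at most $n^{t-1}$ edges, there are $\exp(O(n^{t-1/2}\ln n))$ choices in total.

Define a random map $\psi\colon B\to[n]$ with $\psi(v)=x$ by the following independent choices. Map each edge $f\ni v$ bijectively onto a uniformly random edge of $\Lambda$; this is consistent because these edges meet only in $v$. Map each vertex of $B\setminus N[v]$ to a uniformly random vertex. A set of $i$ vertices other than $x$ lies in at most $n^{\max\{0,t-1-i\}}$ edges of $\Lambda$. Hence, for $Y\subseteq B\setminus\{v\}$, the probability that $\psi$ takes prescribed values on $Y$ is at most
\begin{equation}\label{eq:h}
\alpha^{-2\Delta}n^{-h(Y)},\qquad\text{where }h(Y)=|Y|-\sum_{f\ni v}\max\{0,|Y\cap f|-t+1\}.
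\end{equation}
A single vertex has $h=1$, since $t\ge2$. So $\psi$ is injective with probability $1-o(1)$, and it violates (1) or~(2) of Definition~\ref{def:good} with probability $O(\zeta\alpha^{-2\Delta})+o(1)$. We condition on $\psi$ being injective and satisfying (1) and~(2), an event of probability at least $1/2$. Let $\bX$ be the set of images of the edges of $H[B]$ that avoid $v$.

Let $K$ be a nonempty set of edges of $H[B]$ that avoid $v$, and let $Y$ be their union. Let $F$ consist of the vertex $v$, the edges in $K$, and the edges $f\ni v$ with $|Y\cap f|\ge t$. Each such $f$ brings $r-1-|Y\cap f|$ further vertices and one edge, so
\[
\rho(F)=1+h(Y)-s|K|.
\]
If $e(F)\ge2$, then $\rho(F)\ge t+1$ because $v$ is ordinary. If $e(F)=1$, then $v$ is isolated in $F$ and $\rho(F)=t+1$. In both cases $h(Y)\ge t+s|K|$. A given set of $r$-sets can arise as $\psi(K)$ for only $O(1)$ choices of $K$ and $\psi|_Y$. Thus~\eqref{eq:h} shows that $\bX$ satisfies~\eqref{eq:spread} with $M=O(\alpha^{-2\Delta})$.

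We apply Lemma~\ref{lem:bite} with $G_0$ empty and take a union bound. With probability at least $1-e^{-3cn^t}$, for all the choices above for which $\bX$ is nonempty, $G$ contains more than $cn^t$ edge-disjoint members of the support of $\bX$.

Suppose that this holds, that $G$ is balanced and that $G'$ is as in the lemma. Given $B$, $v$, $x$ and $\cT$, let $\Lambda$ consist of the edges of $G'$ at $x$. There are at least $\alpha d_1/2-cn^{t-1}\ge\alpha^2n^{t-1}$ of them. Some member of the support of $\bX$ lies in $G'$; this is trivial if $\bX$ is empty. A map $\psi$ giving rise to it is the required embedding.
\end{proof}

For the last proof we need the local lemma for random bijections. Given two sets of the same size $n'$, where $n/2\le n'\le n$, a \emph{pattern} is a nonempty partial injection from the first to the second. A pattern with $h$ pairs has \emph{weight} $(12/n)^h$. The \emph{load} of an element of either set, with respect to a family of patterns, is the total weight of the patterns that involve it.

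\begin{lemma}\label{lem:LLL}
If all loads are at most $1/4$, then some bijection extends none of the patterns.
\end{lemma}

\begin{proof}
Consider the events that a uniformly random bijection extends the given patterns. Lu and Sz\'ekely~\cite{LS} showed that the lopsided local lemma applies to them, with two events adjacent whenever their patterns involve a common element. A pattern with $h$ pairs is extended with probability at most $(e/n')^h\le(6/n)^h$. The product of $1-\text{weight}$ over the adjacent patterns is at least $(3/4)^{2h}\ge2^{-h}$. So the condition of the local lemma holds with the given weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Put $\cZ=\cZ_0\cup\cZ_1$. For a set $A$ of tiles, the notation $V(A)$, $v(A)$, $e(A)$ and the word \emph{component} refer to the union of its tiles.

\medskip\noindent\textbf{Covering the heavy vertices.}
For $A\in\cA$ and $T\subseteq[n]$ let
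\[
w(A)=2^{-v(A)}\lambda^{-|A|}\pi(A),\qquad w_T=\sum_{A\in\cA\colon T\subseteq V(A)}w(A).
\]
Then $\sum_Tw_T\le n^t$. Call a set $T$ of size $j\in\{1,\dots,t\}$ \emph{heavy} if $w_T>n^{t-j+1/2}$, or if $j<t$ and $\|\cZ_1(T)\|>\eta n^{t-j}$. There are at most $n^{t-1/2}$ heavy $t$-sets. For $j<t$ there are at most
\[
n^{j-1/2}+2^{k+1}\beta n^j/\eta\le\sqrt\beta\,n^j
\]
heavy $j$-sets. Note that $\|\cZ(T)\|\le2\eta n^{t-|T|}$ if $T$ is empty, and also if $|T|<t$ and $T$ is not heavy.

Let $x_1,\dots,x_\ell$ be the heavy vertices. Since $\ell\le\sqrt\beta\,n$, we can greedily choose ordinary vertices $v_1,\dots,v_\ell$ of $H$ whose gadgets $B_1,\dots,B_\ell$ are at pairwise distance more than $2L$. Embed the gadgets into $G'$ one after the other, mapping $v_i$ to $x_i$. At each step we use Definition~\ref{def:good}, with $\cT$ consisting of the heavy sets and the vertices already used. This family is thin because $(b+1)\sqrt\beta\le\zeta$. We obtain an embedding $\phi_0$ of $H[W]$ into $G'$, where $W=\bigcup_iB_i$. Its image $W'$ contains all heavy vertices, and no set $\phi_0(B_i\setminus N[v_i])$ contains a heavy set.

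Call a brick \emph{outer} if it is not contained in any $B_i$. The other bricks are already mapped into $G'$. We will extend $\phi_0$ by a bijection from $V(H)\setminus W$ to $[n]\setminus W'$.

\medskip\noindent\textbf{The forbidden patterns.}
Let $A\in\cA$, or let $A=\{P\}$ with $P\in\cZ$. A \emph{placement} of $A$ is an injection $\iota\colon V(A)\to V(H)$ that takes the tiles of $A$ to outer bricks, agrees with $\phi_0^{-1}$ on $V(A)\cap W'$, and maps the other vertices outside $W$. An outer brick meets at most one gadget, so it has a vertex outside $W$. Thus the restriction of $\iota^{-1}$ to the vertices outside $W$ is a pattern. It suffices to find a bijection that extends none of these patterns. From now on we consider only sets $A$ that have a placement.

A component $K$ of $A$ is \emph{free} if it avoids $W'$, and \emph{large} if $v(K)>L$. Put
\[
g(K)=\rho(K)-\max\{1,|V(K)\cap W'|\},
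\]
and let $g(A)$ be the sum of $g(K)$ over the components of $A$.

If $K$ is large, then its image meets at most $v(K)/L$ gadgets. Indeed, if it meets two or more, pick one of its vertices in each; the balls of radius $L$ around these vertices in $\iota(K)$ are disjoint and have at least $L$ vertices each. By~\eqref{eq:adm} it follows that $g(K)\ge(\eps-b/L)v(K)\ge bv(K)/L$. If $K$ is not large, then its image meets at most one gadget. In this case $g(K)\ge1$, by~\eqref{eq:adm} if $K$ is free and by Lemma~\ref{lem:gadget}(2) and~(3) otherwise. Hence
\begin{equation}\label{eq:g1}
g(K)\ge\max\{1,v(K)/L\}\ \text{ for all }K,\qquad g(K)\ge t+1\ \text{ for large }K.
\end{equation}
Moreover, for $A\in\cA$ and any component $K$ of $A$,
\begin{equation}\label{eq:g2}
g(A)\ge t+1-j,\qquad\text{where }j=\min\big\{t,\max\{1,|V(K)\cap W'|\}\big\}.
\end{equation}
For $j=t$ this follows from~\eqref{eq:g1}. For $j<t$ we have $g(K)=\rho(K)-j$. Either $K$ contains at least two tiles and~\eqref{eq:bricks} applies, or $\rho(K)=t$ and another component contributes at least one.

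Suppose that $A$ has $f$ free components. Exploring each component from one vertex, taken in $W'$ if possible, shows that $A$ has at most $n^f(r\Delta)^{v(A)}$ placements. The tiles of $A$ are edge-disjoint, so $\pi(A)=n^{-se(A)}$, and $|V(A)\setminus W'|-f=g(A)+se(A)$. The patterns of $A$ therefore have total weight at most
\begin{equation}\label{eq:mu}
\mu(A)=(12r\Delta)^{v(A)}\pi(A)n^{-g(A)}.
\end{equation}
Those in which a given vertex of $H$ lies in the image of a free component have total weight at most $v(A)\mu(A)/n$.

By~\eqref{eq:g1} we have $v(A)\le Lg(A)$, and clearly $|A|\le\Delta v(A)$. So for $A\in\cA$ and every integer $g_0$ with $1\le g_0\le\min\{g(A),t+1\}$,
\begin{equation}\label{eq:mu2}
v(A)\mu(A)\le w(A)\left(\frac{(48r\Delta\lambda^\Delta)^L}{n}\right)^{g(A)}\le w(A)\,n^{1/4-g_0}.
\end{equation}

\medskip\noindent\textbf{Loads in $V(H)$.}
Fix $u\in V(H)\setminus W$. We split the patterns involving $u$ according to the component $K$ whose image contains $u$.

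Suppose first that $K$ is free. For $A\in\cA$ we have $g(A)\ge t$ by~\eqref{eq:g2}, so these sets contribute at most $w_\emptyset n^{1/4-t-1}\le n^{-3/4}$. Single tiles have $g=t-1$ and contribute $O(n^{-t})\|\cZ\|=O(\eta)$.

If $K$ is large, then $A\in\cA$ and $g(A)\ge t+1$. The contribution is at most $n^{-3/4}$.

Otherwise the image of $K$ meets the unique gadget $B_i$ within distance $L$ of $u$, and by Lemma~\ref{lem:gadget}(3) it avoids $N[v_i]$. With $j$ as in~\eqref{eq:g2}, the set $V(K)$ thus contains a $j$-set $T\subseteq\phi_0(B_i\setminus N[v_i])$. There are at most $2^b$ such sets $T$, and none is heavy. For each of them, the members of $\cA$ contribute at most $w_Tn^{1/4-(t+1-j)}\le n^{-1/4}$, by~\eqref{eq:g2} and~\eqref{eq:mu2}. Single tiles have $j<t$ and $g=t-j$, and they contribute $O(n^{j-t})\|\cZ(T)\|=O(\eta)$.

Altogether, the load of $u$ is $O(\eta)$.

\medskip\noindent\textbf{Loads in $[n]$.}
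Let $U$ be the set of vertices of $V(H)\setminus W$ within distance $L$ of $W$, so that $|U|=O(\sqrt\beta\,n)$. Fix $y\in[n]\setminus W'$, and recall that $y$ is not heavy. If a pattern maps a vertex outside $U$ to $y$, then the component containing $y$ is free or large. The members of $\cA$ then have $g(A)\ge t$ and contribute at most $w_{\{y\}}n^{1/4-t}\le n^{-1/4}$ to the load of $y$. Single tiles are then free and contribute $O(n^{1-t})\|\cZ(\{y\})\|=O(\eta)$.

To handle the vertices in $U$ we change the family of patterns. Call a pair $(u,y)$ with $u\in U$ \emph{overloaded} if the patterns mapping $u$ to $y$ have total weight more than $12/n$. Delete all patterns that contain an overloaded pair, and add each overloaded pair as a pattern of its own. A bijection that avoids the new patterns also avoids the old ones. The load of a vertex of $H$ at most doubles. Each pair $(u,y)$ with $u\in U$ now lies in patterns of total weight at most $12/n$, so the load of $y$ is at most $O(\eta)+12|U|/n=O(\eta)$.

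All loads are now below $1/4$, and Lemma~\ref{lem:LLL} completes the proof.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:appl}

In this section \emph{almost all} means all but an $e^{-\Omega(n^t)}$ fraction, and $\Delta$ and $0<\eps\le1/r$ are fixed. Adding an isolated vertex increases both $\rho$ and $v$ by one. So a linear $H\in\FnD$ is $\eps$-admissible, with all vertices ordinary, provided that
\begin{equation}\label{eq:crit}
\rho(F)\ge\max\{t+1,\eps v(F)\}\quad\text{for all $F\subseteq H$ with $e(F)\ge2$ and no isolated vertices.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:riordan}]
We may assume that $\eps\le1/r$. Let $t=2$. If $F\subseteq H$ has at least two edges, then the bound on $\gamma(H)$ gives $\rho(F)\ge2+\eps(v(F)-2)$. As $\rho$ is an integer, \eqref{eq:crit} holds. Two edges with two or more common vertices would have $\rho\le2$, so $H$ is linear. Now apply Theorem~\ref{thm:main}.
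\end{proof}

Since Theorem~\ref{thm:main} allows edges to be deleted, it can also be applied repeatedly. In almost all Steiner systems, any $\lfloor cn^{t-1}/\Delta\rfloor$ admissible hypergraphs have pairwise edge-disjoint copies.

\subsection{Hypertrees, Hamilton cycles and factors}

A \emph{hyperforest} is a hypergraph without Berge cycles. A \emph{loose Hamilton cycle} arises from a graph cycle by adding $r-2$ new vertices to each edge, so that there are $n$ vertices in total. The same operation applied to an arbitrary graph gives its \emph{expansion}.

\begin{corollary}\label{cor:examples}
Let $F_0$ be a fixed linear $r$-graph in which every subhypergraph with at least two edges has $\rho>t$. Almost all systems $S(t,r,n)$ contain
\begin{enumerate}
\item every hyperforest in $\FnD$;
\item a loose Hamilton cycle, if $r-1$ divides $n$;
\item an $F_0$-factor, if $v(F_0)$ divides $n$;
\item if $t=2$, every expansion with at most $n$ vertices of a graph of maximum degree at most $\Delta$.
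\end{enumerate}
\end{corollary}

\begin{proof}
We check~\eqref{eq:crit} for a sufficiently small $\eps$. A hyperforest $F$ has $v(F)\ge(r-1)e(F)+1$. Thus $\rho(F)\ge(t-1)e(F)+1$ and $v(F)=\rho(F)+se(F)\le r\rho(F)$. A loose Hamilton cycle has $\rho=(t-1)n/(r-1)$, and its proper subhypergraphs are hyperforests. In~(3), $\rho$ is additive over the copies of $F_0$, and each copy that contributes an edge contributes at least $t$. In~(4), if $F$ is the expansion of a graph with $v_0$ vertices and at least two edges, then $\rho(F)=v_0\ge3$ and $v(F)\le r\Delta v_0$.
\end{proof}

For example, take for $F_0$ the $3\times3$ grid, which is the cube-hypergraph $Q^{(3)}(2)$ of~\cite{PP}. Any $i$ rows and $j$ columns with $i+j\ge2$ have $\rho=2i+2j-ij\ge3$. So almost all Steiner triple systems of order divisible by nine can be tiled by grids.

\subsection{Almost spanning hypergraphs}

Let $m_1(H)$ be the maximum of $e(F)/(v(F)-1)$ over all $F\subseteq H$ with an edge. For almost spanning hypergraphs, this parameter can replace $\gamma$.

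\begin{corollary}\label{cor:almost}
Almost all systems $S(2,r,n)$ contain every linear $r$-graph $H$ with at most $(1-\eps)n$ vertices, maximum degree at most $\Delta$ and $m_1(H)\le(1-\eps)/(r-2)$.
\end{corollary}

\begin{proof}
Every $F\subseteq H$ with an edge has $\rho(F)\ge1+\eps(v(F)-1)$, which gives~\eqref{eq:adm}. Add isolated vertices until there are $n$ vertices. This preserves~\eqref{eq:adm}, and the added vertices are ordinary.
\end{proof}

\subsection{Linear hypergraphs of given maximum degree}

A \emph{dual plane} is the $r$-graph whose vertices are the lines of an affine plane of order $r-1$ and whose edges are the sets of lines through a point. For $r=3$ it is the Pasch configuration.

\begin{corollary}\label{cor:degree}
Almost all systems $S(r-1,r,n)$ contain every linear $H\in\mathcal F^{(r)}(n,r-1)$ in which at least $\eps n$ vertices lie in components that are not dual planes. In particular, they contain every linear member of $\mathcal F^{(r)}(n,r-2)$.
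\end{corollary}

\begin{proof}
Let $F\subseteq H$ have $e\ge2$ edges and $v$ vertices, none of them isolated. Here $\rho(F)=v-e$, and $re\le(r-1)v$ gives $\rho(F)\ge v/r\ge e/(r-1)$.

By linearity, the degrees in $F$ of the vertices of an edge sum to at most $e+r-1$. Their reciprocals therefore sum to at least $r^2/(e+r-1)$. Summing over the edges gives $v\ge er^2/(e+r-1)$, that is,
\[
\rho(F)-(r-1)\ge\frac{(e-1)\big((r-1)^2-e\big)}{e+r-1}.
\]
Together the two bounds show that $\rho(F)\ge r-1$, with equality only if $e=(r-1)^2$ and $F$ is $(r-1)$-regular. In that case $F$ is a component of $H$ and each edge meets all $r(r-2)$ others, so $F$ is a dual plane. Hence~\eqref{eq:adm} holds, and all vertices outside such components are ordinary.
\end{proof}

\section{A lower bound for universal hypergraphs}\label{sec:lower}

We use the counting argument of~\cite[Section~5]{PP}, with lifts of a fixed hypergraph in place of regular hypergraphs.

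\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Assume that $\eps\le1$. Choose integers $f$ and $a>2r$ such that $d=f/a$ satisfies $1<sd<1+\eps$. Let $F_0$ be the $r$-uniform multihypergraph on $\mathbb Z_a$ whose edges are the intervals of length $r$ starting at $\lfloor i/d\rfloor$, for $0\le i<f$. At most $\lceil d\ell\rceil$ edges start in any interval of length $\ell$. So $F_0$ has maximum degree at most $2r$, and a proper interval with $v\ge r$ vertices spans at most $\lceil d(v-r+1)\rceil\le dv$ edges. It follows that any $v$ vertices span at most $dv$ edges.

Put $h=\lfloor n/a\rfloor$. A \emph{lift} replaces each vertex of $F_0$ by a class of $h$ vertices, and each edge by a perfect matching consisting of transversals of its $r$ classes. We add isolated vertices to reach $n$. There are $(h!)^{(r-1)f}=n^{(r-1)dn}e^{O(n)}$ lifts. In a lift, a set with $x_u$ vertices in the class of $u$ spans at most
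\[
\sum_{e\in E(F_0)}\min_{u\in e}x_u=\sum_{i\ge1}e\big(F_0[\{u\colon x_u\ge i\}]\big)\le d\sum_ux_u
\]
edges.

Choose $g\ge2$ such that $sdv\le(1+\eps)(v-t)$ for all $v>g$. A random lift has $O(1)$ Berge cycles of length at most $g$ in expectation. So at least half of the lifts lose all these cycles after the deletion of $O(1)$ edges. The resulting hypergraphs are linear, and they satisfy the condition of the proposition. For subhypergraphs with more than $g$ vertices this follows from the choice of $g$. The smaller ones are hyperforests, and a hyperforest with an edge has $se(F)\le v(F)-t$.

Each resulting hypergraph comes from $e^{O(n)}$ lifts. We thus have at least $n^{(r-1)dn}e^{-O(n)}$ labelled hypergraphs, each with at most $dn$ edges. A host with $n$ vertices and at most $n^t$ edges contains copies of at most
\[
n!\sum_{i\le dn}\binom{n^t}{i}=n^{(1+(t-1)d)n}e^{O(n)}
\]
of them. This is too few, since $sd>1$.
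\end{proof}

\section{Concluding remarks}

We believe that Corollary~\ref{cor:almost} also holds for spanning hypergraphs, but we have not proved this. The simplest case that we miss is a factor of Pasch configurations in a random Steiner triple system. It has no ordinary vertices, and it requires every vertex of the host to lie in a Pasch configuration. The binomial model suggests that this fails with probability $e^{-\Theta(n)}$, which is too large for Lemma~\ref{lem:transfer} to be of use. For $t\ge3$ the same difficulty is the reason for the lower bound $t$ in~\eqref{eq:adm}, which is presumably not necessary.

Our proof needs $\Delta$ to be fixed, and it gives only a small value of $c$. It would be interesting to allow growing degrees, and to decide whether almost every Steiner system can be almost decomposed into any given sequence of admissible hypergraphs. Finally, in contrast to the universality proof in~\cite{PP}, the argument gives no efficient algorithm for finding the embeddings.

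\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as, \emph{The chromatic number of random graphs}, Combinatorica \textbf{8} (1988), 49--55.

\bibitem{CC} M.~Campos and X.~Cheng, \emph{Containers meets Park--Pham}, arXiv:2612.07914.

\bibitem{CMMR} M.~Campos, P.~Morris, R.~Morris and O.~Riordan, \emph{Universality in random graphs via containers}, arXiv:2612.11595.

\bibitem{CS} M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container lemma}, preprint, 2024.

\bibitem{FK} A.~Ferber and M.~Kwan, \emph{Almost all Steiner triple systems are almost resolvable}, Forum Math. Sigma \textbf{8} (2020), e39.

\bibitem{Freedman} D.~A.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{GK} S.~Gould and T.~Kelly, \emph{Hamilton transversals in random Latin squares}, Random Structures Algorithms \textbf{62} (2023), 450--478.

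\bibitem{IKLM} S.~Im, J.~Kim, J.~Lee and A.~Methuku, \emph{A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{KeeExist} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{KeeCount} P.~Keevash, \emph{Counting designs}, J. Eur. Math. Soc. \textbf{20} (2018), 903--927.

\bibitem{Kwan} M.~Kwan, \emph{Almost all Steiner triple systems have perfect matchings}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1468--1495.

\bibitem{LL} N.~Linial and Z.~Luria, \emph{An upper bound on the number of Steiner triple systems}, Random Structures Algorithms \textbf{43} (2013), 399--406.

\bibitem{LS} L.~Lu and L.~Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

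\bibitem{Ortega} M.~Ortega, \emph{On the Campos--Samotij--Cheng conjecture}, arXiv:2612.46948.

\bibitem{PP} O.~Parczyk and Y.~Person, \emph{Spanning structures and universality in sparse hypergraphs}, arXiv:1504.02243.

\bibitem{Riordan} O.~Riordan, \emph{Spanning subgraphs of random graphs}, Combin. Probab. Comput. \textbf{9} (2000), 125--148.

\bibitem{Res1} \emph{Resolvability of random Steiner triple systems}, arXiv:2612.30939.

\bibitem{Res2} \emph{Resolutions of random designs and regular hypergraphs}, arXiv:2612.35504.

\end{thebibliography}

\end{document}
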